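\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\lb}{{\boldsymbol{l}}}
\newcommand{\nb}{\boldsymbol{n}}
\newcommand{\gb}{\nabla}
\newcommand{\sgb}{\nabla^\perp}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\Pl}{\mathsf{P}^{<}}
\newcommand{\Ps}{\mathsf{P}_{\mathrm{s}}}
\newcommand{\Pf}{\mathsf{P}_{\mathrm{f}}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\FD}{\mathsf{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
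\newcommand{\Cid}{C_{\mathrm{id}}}
\newcommand{\Wg}{W^{\mathrm{g}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A Short Proof of Exponential Approximation]%
{A Short Proof of Exponential Approximation\\
for the Ocean Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Primitive equations, slow manifold, exponential asymptotics,
contraction mapping}
\subjclass[2020]{Primary: 35B25, 76U60}

\begin{abstract}
Temam and Wirosoetisno proved that, for small Rossby number, well-prepared
solutions of the ocean primitive equations follow a finite-dimensional
quasi-geostrophic model for a time of order one, with an exponentially small
error. We give a short, self-contained proof. The model is obtained from one
contraction in a space of polynomials, and two energy inequalities complete
the argument. The proof needs no asymptotic expansion, no Cauchy estimates
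and no Gevrey regularity theorem for the primitive equations.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

This note concerns the limit $\eps\to0$ in the ocean primitive equations
(OPEs),
\begin{equation}\label{q:ope}\begin{aligned}
  &\dy_t\vb+\frac1\eps\bigl[\vb^\perp+\gb_2p\bigr]+\ub\cdot\gb\vb
      =\mu\Delta\vb+f_{\vb},\\
  &\dy_t\rho-\frac1\eps w+\ub\cdot\gb\rho=\mu\Delta\rho+f_\rho,\\
  &\gb\cdot\ub=0,\qquad \rho=-\dy_zp.
\end{aligned}\end{equation}
The unknowns are the velocity $\ub=(\vb,w)=(u,v,w)$, the density perturbation
$\rho$ and the pressure $p$. The operators $\gb$ and $\Delta$ are
three-dimensional, while $\gb_2=(\dy_x,\dy_y)$, $\sgb=(-\dy_y,\dy_x)$ and
$\vb^\perp=(-v,u)$. The viscosity $\mu>0$ is fixed and the forcing is steady.
All fields are periodic, with zero mean, on a box $\Dom$ with sides
$L_1,L_2,L_3$. We take $\vb$, $p$, $f_{\vb}$ even in $z$, and
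$w$, $\rho$, $f_\rho$ odd. For the global theory of strong solutions, on
which we shall not rely, see \cite{cao-titi,kobelkov,petcu}.

To leading order, a well-prepared solution $W=(\vb,\rho)$ is determined by its
potential vorticity $q=\sgb\cdot\vb-\dy_z\rho$. It stays near the geostrophic
state
\begin{equation}\label{q:wg}
  \Wg(q):=\bigl(\sgb\Delta^{-1}q,\,-\dy_z\Delta^{-1}q\bigr),
\end{equation}
and $q$ nearly obeys the quasi-geostrophic equation
(cf.\ \cite{bourgeois-beale}). Temam and Wirosoetisno \cite{tw07} showed that
\eqref{q:wg} can be corrected so that the error becomes exponentially small in
$\eps^{-1/4}$. They cut off the wavenumbers at $\kappa=\eps^{-1/4}$ and run
the slaving iteration of \cite{wbsv} for a number of steps of order $\kappa$.
One induction on shrinking complex domains bounds the iterates, and a second
one bounds their remainders. The discarded modes are controlled by the Gevrey
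regularity theorem of \cite{petcu-dw}. The only other treatment known to us,
in the sequel \cite{tw10}, uses the same technique. Iteration with Cauchy
estimates is also the usual route to exponential estimates in general
slow--fast systems \cite{neishtadt,mackay,kristiansen-wulff}.

Two observations make most of this work unnecessary. First, the invariance
equation for the slaving map is hard only because it loses derivatives, both
in $\xb$ and with respect to the slow variable. The cutoff in wavenumber
removes the first loss, and a cutoff in \emph{polynomial degree} removes the
second in the same way. The doubly truncated equation is solved exactly by the
contraction principle, and what has been discarded is two exponentially small
tails. Second, the approximation can be compared directly with $W$, rather
than with the low modes of $W$. A Gevrey bound is then needed only for the
solution of an ordinary differential equation.

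\medskip
We use the operator form of \eqref{q:ope}, as in \cite{tw10}. Expand
$W=\sum_{\kb}W_\kb\,\e^{\im\kb'\cdot\xb}$, where
$\kb\in\mathbb{Z}^3\setminus\{0\}$ and $k_i'=2\pi k_i/L_i$. Let $H$ be the
space of real $L^2$ fields $W$ with zero mean and the above parities for which
the vertical average of $\vb$ is divergence-free. For $W\in H$, the last line
of \eqref{q:ope} gives
\begin{equation}\label{q:wp}
  w_\kb=-(k_1'u_\kb+k_2'v_\kb)/k_3'
  \quad\text{and}\quad p_\kb=\im\rho_\kb/k_3'
  \qquad\text{if } k_3\ne0,
\end{equation}
and $w_\kb=0$ if $k_3=0$. The $z$-independent part of the pressure is
eliminated by the orthogonal projection $\Pi$ onto $H$. On fields with zero
mean and the right parities, $\Pi$ acts mode by mode and merely subtracts a
horizontal gradient from $\vb$. The OPEs become
\begin{equation}\label{q:op}
  \dy_tW+\frac1\eps\Lo W=F(W):=\mu\Delta W+f-B(W,W),
\end{equation}
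where $\Lo W=\Pi(\vb^\perp+\gb_2p,-w)$, $B(W,W')=\Pi(\ub\cdot\gb W')$ and
$f=\Pi(f_{\vb},f_\rho)$. Since $\gb\cdot\ub=0$, we have
$(B(W,W'),W')_{L^2}=0$.

Put $\nb_\kb=(k_2',-k_1',k_3')$. By \eqref{q:wp},
\begin{equation}\label{q:cross}
  (\Lo W)_\kb=\frac{1}{k_3'}\,\nb_\kb\times W_\kb\qquad\text{if }k_3\ne0.
\end{equation}
If $k_3=0$, then $W_\kb$ is parallel to $\nb_\kb$ and $(\Lo W)_\kb=0$. In
particular, $\Lo$ is antisymmetric on each mode. Let the \emph{slow
projection} $\Ps$ project each $W_\kb$ orthogonally onto $\nb_\kb$, and let
$\Pf=1-\Ps$. As $q_\kb=-\im\,\nb_\kb\cdot W_\kb$, we have $\Ps W=\Wg(q)$,
and $\Pf W$ has no potential vorticity. As $|\nb_\kb|\ge|k_3'|$, we also have
\begin{equation}\label{q:gap}
  \Lo\Ps=\Ps\Lo=0\qquad\text{and}\qquad |(\Lo W)_\kb|\ge|(\Pf W)_\kb|.
\end{equation}


\section{Gevrey Norms and Statement of the Theorem}\label{s:thm}

The Sobolev and Gevrey norms are
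\begin{equation}
  |W|_s^2=\sum_\kb|\kb|^{2s}|W_\kb|^2
  \qquad\text{and}\qquad
  \|W\|_\sigma^2=\sum_\kb\e^{2\sigma|\kb|}|W_\kb|^2 .
\end{equation}
Thus $|\cdot|_0$ is the $L^2$ norm for the normalised measure on $\Dom$. Set
$\kappa:=\eps^{-1/4}$, and let $\Pl$ be the projection onto the modes
$|\kb|<\kappa$. We write $W^<=\Pl W$, $W^>=W-W^<$, $F^<=\Pl F$ and
$H^<=\Pl H$. The variable $\tilde q$ ranges over the finite-dimensional space
of real functions, even in $z$ and with zero mean, such that
$\tilde q=\Pl\tilde q$. Finally, $f_q:=\sgb\cdot f_{\vb}-\dy_zf_\rho$.

\begin{theorem}\label{t:main}
Let $\sigma>0$ and $\Cid>0$, and let the initial data $W_0\in H$ and the
forcing satisfy
\begin{equation}\label{q:data}
  \|\gb^3W_0\|_\sigma+\|\gb^3f_{\vb}\|_\sigma+\|\gb^3f_\rho\|_\sigma\le M .
\end{equation}
There exist $\eps_0(M,\Cid;\sigma,\mu,\Dom)>0$ and $T_*(M;\mu,\Dom)>0$ with
the following property. For each $\eps\in(0,\eps_0)$ there is a polynomial map
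$\tilde q\mapsto W^*(\tilde q;\eps)=(\vb^*,\rho^*)\in H^<$, independent of
$W_0$, such that $W^*(\tilde q;\eps)$ has potential vorticity $\tilde q$ and
such that, whenever
\begin{equation}\label{q:hyp}
  |W_0-W^*(\tilde q(0);\eps)|_0^2\le\Cid\exp(-2\sigma/\eps^{1/4}),
\end{equation}
the strong solution $W$ of \eqref{q:ope} and the solution $\tilde q$ of
\begin{equation}\label{q:qge}
  \dy_t\tilde q+\Pl\bigl[\sgb\cdot(\ub^*\cdot\gb\vb^*)
     -\dy_z(\ub^*\cdot\gb\rho^*)\bigr]=\mu\Delta\tilde q+f_q^<
\end{equation}
exist on $[0,T_*]$ and satisfy there
\begin{equation}\label{q:concl}
  |W(t)-W^*(\tilde q(t);\eps)|_0^2\le4\Cid\exp(-2\sigma/\eps^{1/4}).
\end{equation}
Here $\ub^*=(\vb^*,w^*)$, with $w^*$ given by \eqref{q:wp}.
\end{theorem}

\noindent{\bf Remarks.}

\noindent{\bf 1.} This is Theorem~1 of \cite{tw07}, without the restriction
$\sigma<1$. In that paper $\Cid$ is a fixed constant and the dependence on it
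is not displayed. Here it is arbitrary and affects only $\eps_0$.

\noindent{\bf 2.} The hypothesis \eqref{q:hyp} can be met for any prescribed
slow data. We shall see that
\begin{equation}\label{q:close}
  \bigl\|\gb^3\bigl(W^*(\tilde q;\eps)-\Wg(\tilde q)\bigr)\bigr\|_\sigma
  =O(\eps^{1/4})
\end{equation}
uniformly for $\|\gb^2\tilde q\|_\sigma$ bounded. Hence
$W_0=W^*(\tilde q(0);\eps)$ satisfies \eqref{q:data} with $M$ independent
of $\eps$.

\noindent{\bf 3.} The proof uses only that $\kappa$ is large and
$\eps\kappa^3$ is small. The exponent $1/4$, in the theorem and in the
definition of $\kappa$, may therefore be replaced by any number in $(0,1/3)$.

\noindent{\bf 4.} Our $W^*$ is constructed differently from that of
\cite{tw07}. The theorem holds for their map as well, as we check in
\S\ref{s:orig}.


\section{Proof of Theorem~\ref{t:main}}\label{s:pf}

From \cite{tw07} we keep the slaving ansatz, the final Gronwall argument and
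the $\eps$-dependent Fourier cutoff, which goes back to Matthies
\cite{matthies}. The weighted energy inequality is that of Foias and Temam
\cite{foias-temam}. Our norm on polynomials is the classical majorant norm.
Almost invariant polynomial graphs of large degree occur in the work of Iooss
and Lombardi \cite{iooss-lombardi}, who construct them degree by degree near
an equilibrium.

There are three steps:

\smallskip\noindent * We find the fast part $U$ of $W^*=S+U(S)$ as a function
of the slow part $S=\Wg(\tilde q)$.

\smallskip\noindent * We show that $S(t)$ stays in the ball where $U$ is
under control.

\smallskip\noindent * We insert $W^*$ into \eqref{q:op} and estimate $W-W^*$
in $L^2$.

\smallskip
Constants $c$ depend only on $\Dom$, and constants $C$ only on
$M,\sigma,\mu,\Dom$. ``For small $\eps$'' means for $\eps$ below a threshold
depending on these quantities and on $\Cid$.

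One family of norms serves throughout. Let
$\delta:=\Cid^{1/2}\e^{-\sigma\kappa}$ be the error allowed in \eqref{q:hyp},
and define $\tau$ by $\kappa^3\e^{\tau\kappa}=1/\delta$. Then
$\tau=\sigma-\kappa^{-1}\log(\Cid^{1/2}\kappa^3)$ lies in $[0,\sigma]$ for
small $\eps$. Put
\begin{equation}
  [W]_s^2:=\sum_\kb|\kb|^{2s}\e^{2\tau|\kb|}|W_\kb|^2 .
\end{equation}
Comparing weights on either side of $|\kb|=\kappa$ gives
\begin{equation}\label{q:cut}
  [W^<]_{s+1}\le\kappa\,[W]_s,\qquad
  [W^<]_3\le\delta^{-1}|W|_0,\qquad
  |W^>|_{-1}\le\delta\,[W]_2 .
\end{equation}
For functions with zero mean, $\sum_\kb\e^{\tau|\kb|}|a_\kb|\le c\,[a]_2$ by
Cauchy--Schwarz. Since
$|\kb+\lb|^2\e^{\tau|\kb+\lb|}
\le2(|\kb|^2+|\lb|^2)\,\e^{\tau|\kb|}\e^{\tau|\lb|}$,
Young's convolution inequality then gives $[ab]_2\le c\,[a]_2[b]_2$. Moreover
$|\ub_\kb|\le c\,|\kb|\,|W_\kb|$ by \eqref{q:wp}. Therefore
\begin{equation}\label{q:B}
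  [B(W,W')]_2\le c\,[W]_3[W']_3,\qquad
  |B(W,W')|_0\le c\,|\gb W|_0\,[W']_3,
\end{equation}
where the second bound uses $|\gb W'|_{L^\infty}\le c\,[W']_3$. By
\eqref{q:data}, we can fix $R=cM+2$ such that $[W_0]_3\le R-2$ and
$[f]_3\le R-2$, whatever the value of $\tau\in[0,\sigma]$.


\subsection{Construction of the Slaving Map}

Give $H^<$ the norm $[\,\cdot\,]_3$, and split it into $X=\Ps H^<$ and
$Y=\Pf H^<$. By \eqref{q:gap}, $\Lo$ is invertible on $Y$ and
$\|\Lo^{-1}\|\le1$. For a polynomial $U:X\to Y$ with differential $\FD U$,
define the polynomial $\Nn(U):X\to Y$ by
\begin{equation}\label{q:N}
  \Nn(U):=\Pf G-(\FD U)\,\Ps G,
  \qquad\text{where}\quad G(S):=F^<(S+U(S)).
\end{equation}
The graph of $U$ is invariant under the Galerkin truncation of \eqref{q:op}
precisely when $\eps^{-1}\Lo U=\Nn(U)$. We solve this equation up to an
error~$\delta$.

\begin{lemma}\label{t:U}
For small $\eps$ there is a polynomial $U:X\to Y$ such that, for all $S\in X$
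with $[S]_3\le R$,
\begin{equation}\label{q:U}
  [U(S)]_3\le1\qquad\text{and}\qquad
  \bigl[\eps^{-1}\Lo U(S)-\Nn(U)(S)\bigr]_3\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
A polynomial $V:X\to H^<$ can be written uniquely as
$V(S)=\sum_{j\ge0}V_j(S,\dots,S)$ with $V_j$ symmetric and $j$-linear. Let
$\|V_j\|$ be the norm of $V_j$ as a multilinear map, and set
\begin{equation}
  \tn{V}:=\sum_j r^j\,\|V_j\|,\qquad r:=\e^{2\sigma}R .
\end{equation}
Symmetrising a multilinear map does not increase its norm. Hence a linear or
bilinear operator on $H^<$, applied to the values of polynomials, obeys the
same bound in $\tn{\cdot}$ as in $[\,\cdot\,]_3$.

Let $\Tr$ delete the terms of degree $j>\kappa$. Then $\tn{\Tr V}\le\tn{V}$
and, for $[S]_3\le R$,
\begin{equation}\label{q:tail}
  [V(S)]_3\le\tn{V},\qquad
  [(V-\Tr V)(S)]_3\le\e^{-2\sigma\kappa}\,\tn{V}.
\end{equation}
The polynomial $(\FD U)\,\Ps V$ is the sum over $j\ge1$ and $m\ge0$ of the
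terms $j\,U_j\bigl(S,\dots,S,\Ps V_m(S,\dots,S)\bigr)$. Since $r\ge1$, it
follows that
\begin{equation}\label{q:bern}
  \tn{(\FD U)\,\Ps V}\le\kappa\,\tn{U}\,\tn{V}\qquad\text{if }U=\Tr U .
\end{equation}

Let $\mathcal{B}$ be the closed ball of polynomials $U:X\to Y$ with $U=\Tr U$
and $\tn{U}\le1$. Take $U,U'\in\mathcal{B}$, with corresponding $G,G'$ in
\eqref{q:N}. By (\ref{q:cut}a) and (\ref{q:B}a), the operators $\Delta$ and
$\Pl B$ on $H^<$ have norms at most $c\kappa^2$ and $c\kappa$. The polynomials
$S+U(S)$ and $S+U'(S)$ have norm at most $r+1$. Thus
\begin{equation}
  \tn{G}\le C\kappa^2,\qquad \tn{G-G'}\le C\kappa^2\,\tn{U-U'} .
\end{equation}
Applying \eqref{q:bern} to \eqref{q:N} and to
\begin{equation*}
  \Nn(U)-\Nn(U')=\Pf(G-G')-\FD(U-U')\,\Ps G-(\FD U')\,\Ps(G-G'),
\end{equation*}
we obtain
\begin{equation}\label{q:lip}
  \tn{\Nn(U)}\le C\kappa^3,\qquad
  \tn{\Nn(U)-\Nn(U')}\le C\kappa^3\,\tn{U-U'} .
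\end{equation}
For small $\eps$ we have $C\eps\kappa^3=C\eps^{1/4}\le1/2$, so the map
\begin{equation}\label{q:map}
  U\mapsto\eps\,\Lo^{-1}\Tr\Nn(U)
\end{equation}
is a contraction of $\mathcal{B}$ into itself. Its fixed point satisfies
\begin{equation*}
  \eps^{-1}\Lo U-\Nn(U)=\Tr\Nn(U)-\Nn(U).
\end{equation*}
Both bounds in \eqref{q:U} now follow from \eqref{q:tail} and \eqref{q:lip},
because $C\kappa^3\e^{-2\sigma\kappa}\le\delta$ for small~$\eps$.
\end{proof}

We define $W^*(\tilde q;\eps):=S+U(S)$ with $S=\Wg(\tilde q)$. Its potential
vorticity is $\tilde q$.

\medskip\noindent{\bf Remark.}
The fixed point is the limit of the iterates of \eqref{q:map} starting
from~$0$, so it does not depend on $\tau$, $R$ or $W_0$. The contraction
argument is valid for every $\tau\in[0,\sigma]$ and gives
$\tn{U}\le C\eps^{1/4}$. Taking $\tau=\sigma$ proves \eqref{q:close}.


\subsection{Bounds for the Reduced Equation}\label{s:slow}

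Taking the potential vorticity, which is injective on $X$ and unaffected by
$\Ps$ and $\Pi$, we see that \eqref{q:qge} is equivalent to the ordinary
differential equation
\begin{equation}\label{q:S}
  \dy_tS=\Ps F^<(W^*)=\mu\Delta S+\Ps g^<,
  \qquad g:=f-B(W^*,W^*).
\end{equation}
Since $S(0)=\Ps W_0^<+\Ps(W^*(0)-W_0)^<$, the hypothesis \eqref{q:hyp} and
(\ref{q:cut}b) give $[S(0)]_3\le R-1$. As long as $[S]_3\le R$, we have by
\eqref{q:U} and (\ref{q:B}a)
\begin{equation}\label{q:g}
  [W^*]_3\le R+1\qquad\text{and}\qquad[g]_2\le cR^2 .
\end{equation}
The scalar product of \eqref{q:S} with $S$ in $[\,\cdot\,]_3$ then gives
\begin{equation}\label{q:energy}
  \frac12\ddt[S]_3^2+\mu\,[\gb S]_3^2\le c\,[g]_2\,[\gb S]_3,
  \qquad\text{whence}\qquad \ddt[S]_3^2\le K .
\end{equation}
Here $K:=c_1R^4/\mu$, with $c_1=c_1(\Dom)$ large enough for this inequality
and for \eqref{q:gron} below. Set $T_*:=1/(2K)$. Since $(R-1)^2+KT_*<R^2$, the
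solution cannot reach $[S]_3=R$ by time $T_*$. It therefore exists on
$[0,T_*]$, and \eqref{q:U} and \eqref{q:g} hold there.

The computation \eqref{q:energy} applies equally to the Galerkin
approximations of \eqref{q:op}, because $\Lo$ drops out by antisymmetry. They
are thus bounded by $R$ in $[\,\cdot\,]_3$ on $[0,T_*]$, and the usual passage
to the limit gives a strong solution $W\in L^\infty(0,T_*;H^3)$. No bound on
$W$ is used in what follows.


\subsection{Error Bounds}\label{s:err}

By the chain rule, \eqref{q:S} and \eqref{q:N}, the residual of $W^*$ in the
full equation \eqref{q:op} is
\begin{equation}
  \Rr:=\dy_tW^*+\frac1\eps\Lo W^*-F(W^*)
     =\Bigl(\frac1\eps\Lo U(S)-\Nn(U)(S)\Bigr)-g^> .
\end{equation}
These are the two discarded tails. By \eqref{q:U}, (\ref{q:cut}c) and
\eqref{q:g}, we have $|\Rr|_{-1}\le cR^2\delta$ on $[0,T_*]$.

The error $E:=W-W^*$ satisfies
\begin{equation}
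  \dy_tE+\frac1\eps\Lo E+B(W,E)-\mu\Delta E=-B(E,W^*)-\Rr .
\end{equation}
In the $L^2$ product with $E$, the second and third terms vanish. Using
(\ref{q:B}b) and \eqref{q:g} on the right, we get
\begin{equation}
  \frac12\ddt|E|_0^2+\mu\,|\gb E|_0^2
  \le c\,\bigl(R\,|E|_0+R^2\delta\bigr)\,|\gb E|_0 ,
\end{equation}
and so, by Young's inequality,
\begin{equation}\label{q:gron}
  \ddt|E|_0^2\le K\bigl(|E|_0^2+\delta^2\bigr).
\end{equation}
(With $W^*$ replaced by the solution found in \S\ref{s:slow} and $\Rr=0$, the
same estimate shows that the strong solution is unique.) Since
$|E(0)|_0\le\delta$, we conclude that
\begin{equation}
  |E(t)|_0^2\le(2\e^{Kt}-1)\,\delta^2\le4\delta^2
  \qquad\text{for }t\in[0,T_*].
\end{equation}
This is \eqref{q:concl}, and Theorem~\ref{t:main} is proved.\qed


\subsection{A Complement: the Original Slaving Map}\label{s:orig}

This subsection is not part of the proof above; it justifies Remark~4. In our
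variables, the map of \cite[\S3.1]{tw07} is $S+U^n(S)$, where
\begin{equation}\label{q:iter}
  U^0=0,\qquad U^{j+1}=\eps\,\Lo^{-1}\Nn(U^j),\qquad
  n=\lfloor\sigma\kappa/\log2\rfloor .
\end{equation}
Sections \ref{s:slow} and \ref{s:err} use no property of $U$ other than
\eqref{q:U}, so it suffices to verify \eqref{q:U} for $U^n$. We bound the
iterates by Cauchy's estimate, as in \cite{tw07}. For the remainder we use the
maximum principle in the small parameter, a device found in
\cite[Ch.~IX]{hlw} and \cite{gelfreich-vieiro}.

Complexify $H^<$, which leaves \eqref{q:gap}, \eqref{q:cut} and \eqref{q:B}
intact. Keeping $\kappa$ fixed, replace the factor $\eps$ in \eqref{q:iter} by
a complex variable $\zeta$. Let $D_j$ be the complex ball
$[S]_3\le R+1-j/(n+1)$. If $[U^j]_3\le1$ on $D_j$, then on $D_{j+1}$ we have
$[F^<(S+U^j)]_3\le C\kappa^2$ and, by Cauchy's estimate,
$\|\FD U^j\|\le n+1$. Hence $[\Nn(U^j)]_3\le A:=C\kappa^3$ on $D_{j+1}$. By
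induction, for $|\zeta|\le1/A$,
\begin{equation*}
  [U^j(S)]_3\le1\quad\text{and}\quad[\Nn(U^j)(S)]_3\le A
  \qquad\text{when } j\le n \text{ and } [S]_3\le R .
\end{equation*}
Since $\Nn(U)$ is polynomial in $U$ and $\FD U$, induction also shows that
$U^j-U^{j-1}$ and $\Nn(U^j)-\Nn(U^{j-1})$ are polynomials in $\zeta$ divisible
by $\zeta^j$. The remainder
\begin{equation*}
  \zeta^{-1}\Lo U^n-\Nn(U^n)=\Nn(U^{n-1})-\Nn(U^n)
\end{equation*}
is thus divisible by $\zeta^n$, and bounded by $2A$ for $|\zeta|\le1/A$ and
$[S]_3\le R$. For small $\eps$ we have $\eps\le1/A$, and the maximum principle
bounds the remainder at $\zeta=\eps$ by
$2A(A\eps)^n=2C\kappa^3(C/\kappa)^n\le\delta$. This proves \eqref{q:U}
for~$U^n$.


\end{document}
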